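# Initial measures for the porous medium and fast diffusion equations with a power source or absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the nonnegative measures that are initial data for $u_t=\Delta u^m\pm u^p$ in $\mathbb R^N$, for all $m>0$ and $p>\max\{1,m\}$. For both signs the answer is given by the Bessel capacity $C_{2/q,q'}$ with $q=p-m+1$. This extends the Baras–Pierre theory from the heat equation to nonlinear diffusion.

## 1. Introduction

Let $N\ge1$, $m>0$ and $p>\bar m:=\max\{1,m\}$. All measures are nonnegative Radon measures. Consider
$$u_t=\Delta u^m\pm u^p\quad\text{in }\mathbb R^N\times(0,T),\qquad u(\cdot,0)=\mu. \tag{P$_\pm$}$$
A *solution* is a function $0\le u\in L^p_{\rm loc}(\mathbb R^N\times[0,T))$ such that
$$-\iint(u\varphi_t+u^m\Delta\varphi)=\int\varphi(\cdot,0)\,d\mu\pm\iint u^p\varphi$$
for all $\varphi\in C_c^\infty(\mathbb R^N\times[0,T))$. A *supersolution* satisfies this with "$\ge$" for $\varphi\ge0$.

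Let $G_\alpha$ be the Bessel kernel and $C_{\alpha,s}(E)=\inf\{\|g\|_s^s: g\ge0,\ G_\alpha*g\ge1\text{ on }E\}$. We write $\mu\ll C_{\alpha,s}$ if $\mu$ vanishes on Borel sets of zero capacity. Put
$$q=p-m+1,\qquad q'=\frac q{q-1},\qquad \theta=\frac{p-m}{2(p-1)},\qquad \operatorname{Cap}=C_{2/q,\,q'}.$$

### Previous results

For $m=1$, both problems are characterized by capacities. This is due to Baras and Pierre [4, 5]; see also Nguyen [14] and, for signed distributions, Diebou and Phuc [9]. These results use the linear growth of the diffusion.

For (P$_+$) with $m>1$, Andreucci and DiBenedetto [2] proved the necessary condition
$$\sup_x\mu(B(x,r))\le Cr^{N-2/(p-m)},\qquad 0<r<T^\theta, \tag{1.1}$$
and settled the range $p<m+2/N$. For $p\ge m+2/N$, the best results I know are those of Ishige, Miyake and Sato [12]. They improve (1.1) by a logarithm at $p=m+2/N$. They also prove existence for functions that are small in a Morrey space with integrability exponent greater than one, or in an Orlicz variant. Their necessary and sufficient conditions match for model point singularities, but define different classes of data. I know of no characterization for $m<1$ either.

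For (P$_-$), Bidaut-Véron and Nguyen [7], following Chasseigne and working in bounded domains, proved that $\mu\ll C_{2\bar m/p,\;p/(p-\bar m)}$ is necessary. They proved that $\mu\ll C_{2/p,\,p'}$ is sufficient when $m>1$, and gave another sufficient condition when $(N-2)/N<m<1$. These conditions do not match for $m\neq1$.

### New results

For $0<R\le\infty$, define
$$\mathcal E_R(\sigma)=\int_0^R\!\!\int_{\mathbb R^N}\Big(\frac{\sigma(B(x,r))}{r^N}\Big)^q dx\,r\,dr,\qquad [\mu]_R=\sup_\sigma\frac{\mathcal E_R(\sigma)}{\|\sigma\|}.$$
Here $\|\sigma\|=\sigma(\mathbb R^N)$, the supremum is over nonzero finite measures $\sigma\le\mu$, and $[0]_R=0$. Classical potential theory, recalled in Section 2, gives
$$[\mu]_1\asymp\Big(\sup_{E\text{ compact}}\frac{\mu(E)}{\operatorname{Cap}(E)}\Big)^{q-1}. \tag{1.2}$$

**Theorem 1.** *There are $c_*,C_*>0$, depending only on $N,m,p$, such that the following hold for every $T\in(0,\infty]$.*

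*(a) If* (P$_+$) *has a supersolution on $(0,T)$, then $[\mu]_{T^\theta}\le C_*$.*

*(b) If $[\mu]_{T^\theta}\le c_*$, then* (P$_+$) *has a solution on $(0,T)$ that is continuous for $t>0$ and satisfies $u\le t^{-1/(p-1)}$.*

*In particular, some positive multiple of $\mu$ admits a local solution if and only if there is $M<\infty$ with $\mu(E)\le M\operatorname{Cap}(E)$ for all compact $E$.*

**Theorem 2.** *Let $\mu$ be finite and $T\in(0,\infty]$. Then* (P$_-$) *has a solution on $(0,T)$ if and only if $\mu\ll\operatorname{Cap}$.*

Both theorems include the very fast range $m\le (N-2)/N$. They show that the admissible data depend on $m$ and $p$ only through $p-m$, up to a constant factor for (P$_+$). A restriction on size is unavoidable there, as the data $c|x|^{-2/(p-m)}$ show [12]. We do not address optimal constants or uniqueness.

For an illustration, let $d=N-2/(p-m)>0$. Theorem 1 and (2.2) below give two conclusions.

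* If $\mu\neq0$ is an Ahlfors $d$-regular measure with compact support, no positive multiple of $\mu$ admits a local solution of (P$_+$). So (1.1) is not sufficient, however small its constant.
* If $\sup_x\mu(B(x,r))\le r^d\omega(r)$ for $r\le 1$, where $\int_0^1\omega^{p-m}\,dr/r<\infty$, then every multiple of $\mu$ admits one. This includes singular measures.

### Method

Our question parallels that of Hisa and Ishige [11], who treat the heat equation with a nonlinear boundary condition. They obtain necessary conditions by feeding the local mass of the datum back through the nonlinearity across scales. They obtain existence by showing that a fixed multiple of the free evolution absorbs the mass it produces.

Here there is no linear semigroup. We use DiBenedetto's intrinsic scaling instead. Density $\lambda$ on a cube $P$ of side $\ell$ persists for time $\ell^2\lambda^{1-m}$, and so produces mass $\ell^2\lambda^{q}|P|$. The main difficulty is to sum this over all cubes, because these times depend on the solution and need not decrease with the cube.

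We also borrow the following devices:

* merging datum and source into one measure, as Phuc and Verbitsky [15] do for elliptic equations;
* the test functions of Baras and Pierre;
* Nazarov–Treil–Volberg averaging over grids;
* weighted $L^1$ estimates in the style of [6];
* a good-$\lambda$ argument in the style of Burkholder and Gundy.

## 2. Preliminaries

Constants $c,C$ depend only on $N,m,p$ unless stated otherwise. Covering a ball by balls of half its radius gives
$$\mathcal E_{2R}(\sigma)\le C\mathcal E_R(\sigma),\qquad[\mu]_{2R}\le C[\mu]_R. \tag{2.1}$$
Let $W_R\sigma(x)=\int_0^R(r^{-N}\sigma(B(x,r)))^{q-1}r\,dr$. Fubini's theorem gives
$$c\int W_{R/2}\sigma\,d\sigma\le\mathcal E_R(\sigma)\le C\int W_{2R}\sigma\,d\sigma,\qquad [\sigma]_R\le C\|W_{2R}\sigma\|_{L^\infty(\sigma)}. \tag{2.2}$$

The equations are invariant under $u\mapsto L^{2/(p-m)}u(Lx,L^{1/\theta}t)$. The rescaled datum $\mu_L$ satisfies $[\mu_L]_R=[\mu]_{LR}$. Also $[\varepsilon\mu]_R=\varepsilon^{q-1}[\mu]_R$.

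We use the following known results, with $G=G_{2/q}$.

**(F1)** Wolff's inequality [1, §§3.6, 4.5], combined with (2.2): $\mathcal E_1(\sigma)\asymp\|G*\sigma\|_q^q$. For $q<1+2/N$ this is elementary, since both sides are comparable to $\sum_{z\in\mathbb Z^N}\sigma(z+[0,1)^N)^q$.

**(F2)** The trace theorem [1, Theorem 7.2.1]: the best constant $S$ in $\|G*g\|_{L^{q'}(\mu)}\le S\|g\|_{q'}$ satisfies $S^{q'}\asymp\sup_E\mu(E)/\operatorname{Cap}(E)$.

**(F3)** A finite measure $\mu\ll\operatorname{Cap}$ is the limit in total variation of an increasing sequence of measures $\sigma_j$ with $G*\sigma_j\in L^q$ [10, 3].

**(F4)** Fix $M$, a ball $B$ and an interval $(s_0,s_1]$. The positive classical solutions of $w_s=\Delta w^m+F$ with $w\le M$ and $|F|\le M$ are equicontinuous on compact subsets of $B\times(s_0,s_1]$ [8, 16].

We also use classical parabolic theory [13]. Bounded Lipschitz data with positive infimum give classical solutions. These obey the comparison principle and continue as long as they remain bounded.

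To obtain (1.2), note that the dual of (F2) gives $\|G*\sigma\|_q^q\le S^q\|\sigma\|$ for $\sigma\le\mu$. With (F1), this is the upper bound. The lower bound follows by taking $\sigma=\mu|_E$ in
$$\sigma(E)\le\operatorname{Cap}(E)^{1/q'}\|G*\sigma\|_q, \tag{2.3}$$
which is a consequence of Hölder's inequality. Young's inequality gives $|E|\le\operatorname{Cap}(E)$.

## 3. Necessity

By scaling we may take $T=3$. Let $u$ be a supersolution of (P$_+$) or a solution of (P$_-$), and put
$$\nu=\mu\otimes\delta_0+u^p\,dx\,dt .$$

### 3.1. Three lemmas on cubes

Fix an odd integer $b\ge4\sqrt N+1$. A *grid* is a translate of the system of half-open $b$-adic cubes. A cube $P$ has side $\ell_P$, and $bP$ is its concentric dilate. Call $P$ *central* if $bP$ is its parent. In that case $bP\subset Q$ for every grid cube $Q\supsetneq P$.

For a cube $P$ of side $\ell\le1$, call $\lambda$ *admissible* if $1\le\lambda\le\ell^{-2/(q-1)}$. For such $\lambda$, set
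$$\tau=\ell^2\lambda^{1-m},\qquad Z(P,\lambda)=bP\times[0,2\tau].$$
Then $\tau\lambda^{p-1}=\ell^2\lambda^{q-1}\le1$, so $\tau\le1$. Call $(P,\lambda)$ *heavy* if $\lambda$ is admissible and
$$\nu(P\times[0,\tau])\ge K\lambda|P|,$$
where $K\ge1$ is chosen in Lemma 3.

Fix a radial nonincreasing cutoff $\zeta\in C_c^\infty(B(0,2\sqrt N))$ equal to $1$ on $B(0,\sqrt N)$. Fix also a cutoff $\chi\in C_c^\infty([0,2))$ equal to $1$ on $[0,1]$. Replacing both by high powers, we may assume $|\Delta\zeta|\le C\zeta^{m/p}$ and $|\chi'|\le C\chi^{1/p}$. For $x\in P$, let
$$\varphi(y,t)=\zeta((y-x)/\ell)\,\chi(t/\tau).$$
This equals $1$ on $P\times[0,\tau]$ and vanishes outside $Z(P,\lambda)$. Consider the inequality
$$\int\varphi\,d\nu\le2I,\qquad I:=\Big|\iint (u\varphi_t+u^m\Delta\varphi)\Big|. \tag{3.1}$$
It always holds for supersolutions of (P$_+$).

**Lemma 3.** *Given $\kappa\in(0,1)$, there is $K=K(N,m,p,\kappa)$ with the following property. If $(P,\lambda)$ is heavy and (3.1) holds for some $x\in P$, then $\ell^2\lambda^{q-1}<\kappa$ and*
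$$\iint_{Z(P,\lambda)}(u/\lambda)^{\bar m}1_{\{u>\lambda\}}\ge\tau|P|. \tag{3.2}$$

*Proof.* Put $X=\varphi^{1/p}u/\lambda$. Since $\ell^{-2}\lambda^m=\lambda/\tau$,
$$I\le C\frac\lambda\tau\iint_Z(X+X^m).$$
Splitting the integral at $u=\lambda$ gives
$$K\lambda|P|\le2I\le C\lambda|P|+C\frac\lambda\tau\iint_Z(u/\lambda)^{\bar m}1_{\{u>\lambda\}}.$$
This yields (3.2) for large $K$.

Suppose $\tau\lambda^{p-1}\ge\kappa$. Then $\iint u^p\varphi\ge\kappa\frac\lambda\tau\iint X^p$. Since $p>\bar m$, Young's inequality gives $I\le\frac14\int\varphi\,d\nu+C_\kappa\lambda|P|$. By (3.1), $\int\varphi\,d\nu\le4C_\kappa\lambda|P|$. This contradicts heaviness if $K>4C_\kappa$. ∎

**Lemma 4.** *Let $\mathcal F$ be a finite family of cubes from one grid, each with a level $\lambda_P$ satisfying (3.2). Let $\Omega=\bigcup_{\mathcal F} Z(P,\lambda_P)$. Then*
$$\sum_{P\in\mathcal F}\ell_P^2\lambda_P^q|P|\le C\iint_\Omega u^p.$$

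*Proof.* Let $\mathcal F_i=\{P:2^i\le\lambda_P<2^{i+1}\}$. Select cubes from $\mathcal F_i$ greedily, by decreasing size, so that their dilates $bP$ are disjoint. Call the selected family $\mathcal G_i$.

Each $P'\in\mathcal F_i$ lies in $3bP$ for some $P\in\mathcal G_i$ with $\ell_P\ge\ell_{P'}$. Summing a geometric series over side lengths gives
$$\sum_{\mathcal F_i}\ell_P^2|P|\le C\sum_{\mathcal G_i}\ell_P^2|P|.$$
Since $\ell^2\lambda^q=\tau\lambda^p$, inequality (3.2) and disjointness now give
$$\sum_{\mathcal F_i}\ell_P^2\lambda_P^q|P|\le C\,2^{i(p-\bar m)}\iint_\Omega u^{\bar m}1_{\{u>2^i\}}.$$
Sum over $i$, using $p>\bar m$. ∎

For a finite measure $\sigma\le\mu$, write
$$d_P=\sigma(P)/|P|,\qquad e_P=\ell_P^2d_P^q|P|.$$

**Lemma 5.** *Let $\ell_0=b^{-n}$, where $n\ge0$ is an integer. Then*
$$\mathcal E_{\ell_0/2}(\sigma)\le CK^{q-1}\|\sigma\|+C\sup_{\mathcal C}\sum_{P\in\mathcal C}e_P,$$
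*where $\mathcal C$ runs over finite families of central cubes from one grid with $\ell_P\le\ell_0$ and $d_P\ge K$.*

*Proof.* The centers of the central cubes of side $\ell$ form a translate of $b\ell\mathbb Z^N$. Average over translations of the grid by $[0,b)^N$. The mean of $\sum e_P$ over these cubes is
$$b^{-N}\ell^2\int\big(\ell^{-N}\sigma(x+[-\ell/2,\ell/2)^N)\big)^q\,dx.$$
Up to a constant, this dominates the part $\ell/(2b)<r\le\ell/2$ of the integral defining $\mathcal E$. Sum over $\ell\le\ell_0$. In each grid, the cubes with $d_P<K$ contribute at most $K^{q-1}\sum\ell_P^2\sigma(P)\le2K^{q-1}\|\sigma\|$. ∎

Suppose that $\ell_P\le1$ and that (3.1) holds for $P$ at every admissible level. By Lemma 3, the top level $\ell_P^{-2/(q-1)}$ is not heavy, so $d_P/K$ lies below it. Consequently
$$d_P\ge K\quad\Longrightarrow\quad(P,d_P/K)\text{ is heavy}. \tag{3.3}$$

### 3.2. Proof of Theorem 1(a)

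By (2.1) and Lemma 5 with $\ell_0=1$, it suffices to prove
$$\sum_{P\in\mathcal C}e_P\le C\|\sigma\|. \tag{3.4}$$

If $m\ge1$, take $\kappa=1/2$. If $m<1$, put
$$\alpha=\frac{p-m}{1-m}>1,\qquad\beta=2(\alpha-1),$$
fix $A\ge1$ with $4A^{-\alpha}\le b^\beta-1$, and take $\kappa=(4A)^{-\alpha}$. This fixes $K$.

For $P\in\mathcal C$, let $\lambda_P$ be the largest heavy level. It exists by (3.3) and the upper semicontinuity of $t\mapsto\nu(P\times[0,t])$, and $\lambda_P\ge d_P/K$. Put
$$\tau_P=\ell_P^2\lambda_P^{1-m},\qquad g_P=\ell_P^2\lambda_P^q|P|\le\lambda_P|P|.$$
By Lemma 3, all levels in $(\lambda_P,\kappa^{-1/(q-1)}\lambda_P]$ are admissible, and none is heavy. Use levels decreasing to $\lambda_P$ if $m\ge1$, and the right endpoint if $m<1$. This gives
$$\nu(P\times[0,\tau_P))\le C\lambda_P|P|\quad(m\ge1),\qquad \nu(P\times[0,4A\tau_P])\le C\lambda_P|P|\quad(m<1). \tag{3.5}$$

For $j\ge0$, let $\mathcal C_j=\{P\in\mathcal C:2^j\le K\lambda_P/d_P<2^{j+1}\}$. For $P\in\mathcal C_j$,
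$$e_P\le C2^{-jq}g_P,\qquad\lambda_P|P|\le2^{j+1}\sigma(P). \tag{3.6}$$

**Case $m\ge1$.** Let $Q$ be a maximal cube of $\mathcal C_j$, and consider the cubes $P\in\mathcal C_j$ contained in $Q$.

Those with $\lambda_P\le\lambda_Q$ contribute at most $2g_Q$ to $\sum g_P$, by summing over side lengths.

If $\lambda_P>\lambda_Q$, then $P\subsetneq Q$ and $2\tau_P<\tau_Q$. Since $P$ is central, $Z(P,\lambda_P)\subset Q\times[0,\tau_Q)$. By Lemma 4 and (3.5), these cubes contribute at most $C\lambda_Q|Q|$.

Summing over the disjoint maximal cubes gives $\sum_{\mathcal C_j}g_P\le C2^j\|\sigma\|$. Since $q>1$, (3.6) yields (3.4).

**Case $m<1$.** A smaller cube may now have a much longer time scale. We first discard the cubes in which this affects most of the mass.

Put $t_P=\ell_P^2d_P^{1-m}$, so that $e_P=t_P^\alpha\ell_P^{-\beta}\sigma(P)$. For $Q\in\mathcal C$, let $\mathcal S(Q)$ consist of the maximal cubes $P\in\mathcal C$ with $P\subsetneq Q$ and $t_P>At_Q$. Call $Q$ *bad* if $\sum_{\mathcal S(Q)}\sigma(P)>\sigma(Q)/2$, and *good* otherwise. Then
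$$\sum_{Q\text{ bad}}e_Q\le2A^{-\alpha}\sum_{Q}\sum_{P\in\mathcal S(Q)}\Big(\frac{\ell_P}{\ell_Q}\Big)^\beta e_P\le\frac{2A^{-\alpha}}{b^\beta-1}\sum_{\mathcal C}e_P\le\frac12\sum_{\mathcal C}e_P.$$
It therefore suffices to sum over good cubes.

Let $\mathcal C_j'$ be the set of good cubes in $\mathcal C_j$, and fix $Q\in\mathcal C_j'$. If $P\in\mathcal C_j'$, $P\subsetneq Q$ and $t_P\le At_Q$, then
$$\frac{\tau_P}{\tau_Q}=\frac{t_P}{t_Q}\Big(\frac{\lambda_P/d_P}{\lambda_Q/d_Q}\Big)^{1-m}\le2A.$$
Hence $Z(P,\lambda_P)\subset Q\times[0,4A\tau_Q]$. By Lemma 4, (3.5) and (3.6), these cubes together with $Q$ contribute at most $C_12^j\sigma(Q)$ to $\sum g_P$.

The other cubes of $\mathcal C_j'$ inside $Q$ lie in $\bigcup\mathcal S(Q)$. Since $Q$ is good, the maximal ones among them have total $\sigma$-mass at most $\sigma(Q)/2$. Induction on the size of $Q$ therefore gives
$$\sum_{P\in\mathcal C_j',\,P\subset Q}g_P\le2C_12^j\sigma(Q).$$
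Thus $\sum_{\mathcal C_j'}g_P\le C2^j\|\sigma\|$, and (3.6) again yields (3.4).

This proves (a) for finite $T$. For $T=\infty$, use $[\mu]_\infty=\sup_R[\mu]_R$. ∎

### 3.3. Necessity in Theorem 2

Let $u$ solve (P$_-$), and suppose that a compact set $\Sigma$ has $\operatorname{Cap}(\Sigma)=0<\mu(\Sigma)$. Null sets of $\operatorname{Cap}$ are invariant under dilation, so the normalization $T=3$ is harmless.

The Radon measure $\omega=(\int_0^2u^p\,dt)\,dx$ vanishes on $\Sigma$, because $|\Sigma|=0$. By Besicovitch's differentiation theorem, there are $r_0>0$ and a compact set $E\subset\Sigma$ with $\mu(E)>0$ such that
$$\omega(B(x,r))\le\tfrac13\mu(B(x,r))\qquad(x\in E,\ r\le r_0).$$

Choose $\ell_0=b^{-n}\le\min\{1,r_0/(2\sqrt N)\}$. If $P$ meets $E$ and $\ell_P\le\ell_0$, center $\varphi$ at a point of $P\cap E$. Since $\zeta$ is radial and nonincreasing, $\iint u^p\varphi\le\frac13\int\varphi(\cdot,0)\,d\mu$. Therefore
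$$I=\int\varphi(\cdot,0)\,d\mu-\iint u^p\varphi\ge\frac12\int\varphi\,d\nu,$$
which is (3.1).

Take $\sigma=\mu|_E$. By (3.3) and Lemma 3 with $\kappa=1/2$, Lemma 4 applies with $\lambda_P=d_P/K$ to every family $\mathcal C$ in Lemma 5. The cylinders involved all lie in one compact subset of $\mathbb R^N\times[0,2]$, on which $u^p$ is integrable. Hence $\mathcal E_{\ell_0/2}(\sigma)<\infty$.

By (2.1) and (F1), $G*\sigma\in L^q$. Then (2.3) gives $\mu(E)=0$, a contradiction. ∎

## 4. The a priori estimate

### 4.1. A substitute for the free evolution

Put $\gamma=1/\bar m$ and
$$\phi(y)=(1+|y|^2)^{-(N+\gamma)/2},\qquad\phi_{x,r}(y)=\phi\Big(\frac{y-x}r\Big),\qquad a_\mu(x,r)=r^{-N}\int\phi_{x,r}\,d\mu.$$
When $a_\mu$ is finite and nonzero, differentiation gives
$$-N\le r\partial_r\log a_\mu\le\gamma,\qquad|\nabla_x\log a_\mu|\le C/r. \tag{4.1}$$
For $s\le r$, we also have
$$s^{-N}\int\phi_{y,s}(z)\phi_{x,r}(y)\,dy\le C\phi_{x,r}(z). \tag{4.2}$$
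This is clear if $|z-x|\le r$. Otherwise, split the integral according to whether $|y-x|$ or $|y-z|$ is at least $|z-x|/2$.

**Lemma 6.** *Let $[\mu]_1<\infty$ and $a=a_\mu$. Then*
$$r^2a(x,r)^{q-1}\le C[\mu]_1\qquad(0<r\le1), \tag{4.3}$$
$$\int_0^{\min\{r,1\}}\!\!\int a(y,s)^q\phi_{x,r}(y)\,dy\,s\,ds\le C[\mu]_1\,r^Na(x,r)\qquad(r>0). \tag{4.4}$$

*Proof.* For $\sigma=\mu|_{B(z,r/2)}$ and $r\le1$, we have $\mathcal E_1(\sigma)\ge cr^{N+2}(r^{-N}\|\sigma\|)^q$. Hence $r^2(r^{-N}\|\sigma\|)^{q-1}\le C[\mu]_1$. Covering $\mathbb R^N$ by a lattice of such balls gives (4.3).

Since $\phi\le C\phi*1_{B(0,1)}$, Young's inequality gives
$$\int_0^1\!\!\int a_\sigma^q\,dy\,s\,ds\le C\mathcal E_1(\sigma)$$
for every finite $\sigma$. Tile $\mathbb R^N$ by cubes $Q$ of side $r_0=\min\{r,1\}$. For $y\in Q$ and $s\le r_0$,
$$a(y,s)\le a_{\mu|_{3Q}}(y,s)+Ca(y,r_0).$$
Using (4.3) and $\mu(3Q)\le C\int_Qa(y,r_0)\,dy$, we obtain
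$$\int_0^{r_0}\!\!\int_Qa^q\,dy\,s\,ds\le C[\mu]_1\int_Qa(y,r_0)\,dy.$$
The weight $\phi_{x,r}$ is comparable to a constant on each $Q$. Insert it, sum over $Q$, and apply (4.2). ∎

**Proposition 7.** *There are $c_0,t_*\in(0,1]$, depending only on $N,m,p$, with the following property. Let $f$ be smooth and bounded, with bounded derivatives, $\inf f>0$ and $[f]_1\le c_0$. Put $a=a_f$. Then the classical solution of* (P$_+$) *with datum $f$ exists on $[0,t_*]$ and satisfies $tu^{p-1}\le1$. Moreover, for all $k\ge1$,*
$$\int_0^{t_*}\!\!\int u^p1_{\{u>6k\}}\phi\,dy\,dt\le C\int_0^1\!\!\int a^q1_{\{a>ck\}}\phi\,dy\,s\,ds. \tag{4.5}$$

### 4.2. Proof of Proposition 7 for $m\ge1$

Take $t_*=1$ and $h=Aa$. We will choose $A$ large and then $c_0$ small. Until $A$ is fixed, $c$ and $C$ are independent of both. By (4.3), we may assume $r^2h^{q-1}\le1$ for $r\le1$.

**The barrier.** Let $\Theta(x,r)=r^2h(x,r)^{1-m}$ and $D=2+N(m-1)$. By (4.1), $1\le r\partial_r\log\Theta\le D$. We can therefore define $\rho$ and $U$ by
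$$\Theta(x,\rho(x,t))=t,\qquad U(x,t)=h(x,\rho(x,t)).$$
Then $\rho^2=tU^{m-1}$. Since $\Theta(x,1)\ge1$, for $t\le1$ we have $\rho\le1$ and $tU^{p-1}=\rho^2U^{q-1}\le1$. Implicit differentiation gives
$$|\nabla\rho|\le C,\qquad\frac1D\le t\partial_t\log\rho\le1,\qquad\rho|\nabla\log U|+t|\partial_t\log U|\le C. \tag{4.6}$$
For fixed $y$, the substitution $t=\Theta(y,s)$ gives
$$U^p\,dt\le D\,h(y,s)^q\,s\,ds. \tag{4.7}$$

As $t\to0$, $U\to A\|\phi\|_1f$ uniformly. So for large $A$, the continuous function $t\mapsto\sup_xu/U$ starts below $1/2$. We claim:

*If $t_0\le1$ and $u\le U$ on $(0,t_0]$, then $u(\cdot,t_0)\le U(\cdot,t_0)/2$.*

The claim implies that $u$ exists on $[0,1]$ with $u\le U$. Then (4.5) follows from (4.7).

**Proof of the claim.** Fix $x_0$, and put $r=\rho(x_0,t_0)$, $\lambda=U(x_0,t_0)$ and $\psi=\phi_{x_0,r}^2$. Suppose $u(x_0,t_0)>\lambda/2$.

The function $w(y,s)=\lambda^{-1}u(x_0+ry,t_0s)$ solves $w_s=\Delta w^m+t_0\lambda^{p-1}w^p$, with $t_0\lambda^{p-1}\le1$. By (4.6), $w\le C$ on $B(0,c)\times[1/2,1]$. Hence (F4) gives
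$$\int u(t_0)\psi\ge c\lambda r^N. \tag{4.8}$$

On the other hand, for $t\le t_0$, (4.6) gives
$$u(y,t)^{m-1}\le\frac{\rho(y,t)^2}t\le\frac Ct\Big(\frac t{t_0}\Big)^{2/D}(r+|y-x_0|)^2.$$
Also $|\Delta\psi|\le C(r+|y-x_0|)^{-2}\psi$. Therefore
$$\frac d{dt}\int u\psi\le\frac Ct\Big(\frac t{t_0}\Big)^{2/D}\int u\psi+\int U^p\psi. \tag{4.9}$$

On $B(x_0,2^jr)$, we have $\rho(\cdot,t_0)\le\min\{1,r_j\}$, where $r_j=C2^jr$. By (4.7), (4.4) and (4.1),
$$\int_0^{t_0}\!\!\int_{B(x_0,2^jr)}U^p\le CA^qc_0\,r_j^Na(x_0,r_j)\le CA^{q-1}c_0\,2^{j(N+\gamma)}\lambda r^N.$$
Since $\psi\le C\sum_{j\ge0}4^{-j(N+\gamma)}1_{B(x_0,2^jr)}$, it follows that $\int_0^{t_0}\!\int U^p\psi\le CA^{q-1}c_0\lambda r^N$.

Finally, $\int f\psi\le\lambda r^N/A$. Gronwall's inequality in (4.9) yields
$$\int u(t_0)\psi\le C(A^{-1}+A^{q-1}c_0)\lambda r^N.$$
For $A$ large and then $c_0$ small, this contradicts (4.8). ∎

### 4.3. Proof of Proposition 7 for $m<1$

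For small $m$, concentrations can disappear abruptly, so we use level sets instead of a barrier. In this subsection, put
$$\rho(k,t)=(tk^{m-1})^{1/2}.$$
This decreases in $k$, increases in $t$, and is at most $1$ when $k\ge1\ge t$.

**Lemma 8.** *Let $v_1>0$ and $v_2\ge k>0$ be bounded and continuous on $\mathbb R^N\times[t_1,t_2]$, and smooth for $t>t_1$. Suppose that $z=v_1-v_2$ satisfies*
$$z_t\le\Delta(v_1^m-v_2^m)+Vz+F,\qquad0\le V\le(t_2-t_1)^{-1},\quad F\ge0.$$
*If $r\ge\rho(k,t_2-t_1)$, then, with $C_0=C_0(N)$,*
$$\int z_+(t_2)\phi_{x,r}\le C_0\Big(\int z_+(t_1)\phi_{x,r}+\int_{t_1}^{t_2}\!\!\int F1_{\{z>0\}}\phi_{x,r}\Big).$$

*Proof.* Kato's inequality gives
$$\partial_tz_+\le\Delta(v_1^m-v_2^m)_++Vz_++F1_{\{z>0\}}.$$
We have $(v_1^m-v_2^m)_+\le k^{m-1}z_+$ and $|\Delta\phi_{x,r}|\le Cr^{-2}\phi_{x,r}$. Test with $\phi_{x,r}$ and apply Gronwall's inequality. ∎

Fix $\Lambda\ge3$ with $2C_0(3/\Lambda)^{p-1}\le1/2$. We will choose small constants in the order $\varepsilon$, $\delta$, and then $t_*$ and $c_0$.

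Assume that for all $t\le t_0\le t_*$, all $x$ and all $k\ge1$,
$$tu(x,t)^{p-1}\le\delta,\qquad\int_0^t\!\!\int u^p1_{\{u>6k\}}\phi_{x,r}\le r^Na(x,r)\quad\text{with }r=\rho(k,t). \tag{H}$$
The supremum over $x,k$ of the ratios of left to right sides is continuous in $t$ and tends to $0$ as $t\to0$. This follows from $\inf f>0$, from the boundedness and regularity of $u$ on compact time intervals, and from $|t\partial_t\phi_{x,\rho(k,t)}|\le C\phi_{x,\rho(k,t)}$.

We show that (H) implies the same inequalities with a factor $1/2$ on the right. Then $u$ exists and satisfies (H) up to time $t_*$.

**Step 1: local mass.** By (H), $u(y,s)>k$ forces $s\le\delta k^{1-p}$. Hence $\int_0^tu^p1_{\{k<u\le6k\}}\,ds\le C\delta k$. Apply Lemma 8 with $v_1=u$, $v_2=k$, $V=0$ and $F=u^p$. For $s\le t\le t_0$, $k\ge1$ and $r=\rho(k,t)$, this gives
$$r^{-N}\int(u(s)-k)_+\phi_{x,r}\le C\big(a(x,r)+\delta k\big). \tag{4.10}$$

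**Step 2: the supremum.** Suppose $tu(x,t)^{p-1}>\delta/2$ for some $x$ and some $t\le t_0$. Put $\lambda=(\delta/t)^{1/(p-1)}$ and
$$w(y,s)=\lambda^{-1}u(x+\rho(\lambda,t)y,ts).$$
Then $w_s=\Delta w^m+\delta w^p$, with $w\le C$ for $s\in[1/2,1]$ and $w(0,1)\ge c$. By (F4), $w(\cdot,1)\ge2\eta$ on $B(0,\eta)$ for some $\eta=\eta(N,m,p)\in(0,1)$.

Set $t_*=\delta\eta^{p-1}$ and $k=\eta\lambda$, so that $k\ge1$. With $r=\rho(k,t)$, we have $r^2k^{q-1}=\eta^{p-1}\delta$. Then (4.10) and (4.3) give
$$ck\le Ck\big((c_0/\delta)^{1/(q-1)}+\delta\big).$$
This is false once $\delta$ and $c_0/\delta$ are small. So the first inequality in (H) improves.

**Step 3: a good-$\lambda$ inequality.** We claim that for $k\ge1$, $t\le t_0$ and every $r\ge\rho:=\rho(k,t)$,
$$\int(u(t)-3k)_+\phi_{x,r}\le C_0\int(u(t/2)-\Lambda k)_+\phi_{x,r}+2\Lambda k\int_{\{a(\cdot,\rho)>\varepsilon k\}}\phi_{x,r}. \tag{4.11}$$

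Let $V=u^{p-1}$, so that $V\le1/s$ at time $s$. On $[t/2,t]$, solve
$$v_s=\Delta v^m+Vv,\qquad v(t/2)=\min\{\max\{u(t/2),k\},\Lambda k\}.$$
The function $2ks/t$ and its positive multiples are supersolutions of this equation. In particular, $k\le v\le2\Lambda k$.

Suppose $a(y,\rho)\le\varepsilon k$, and take $\delta\le\varepsilon$. Lemma 8 for the pair $(v,2ks/t)$, followed by (4.10), gives
$$\rho^{-N}\int(v(t)-2k)_+\phi_{y,\rho}\le C\varepsilon k.$$
If $v(y,t)>3k$, then (F4), applied to $k^{-1}v(y+\rho\xi,ts)$, bounds the left side below by $c(\Lambda)k$. Fix $\varepsilon$ so small that this is impossible. Then
$$(v(t)-3k)_+\le2\Lambda k\,1_{\{a(\cdot,\rho)>\varepsilon k\}}.$$

Now apply Lemma 8 to the pair $(u,v)$. At time $t/2$, we have $(u-v)_+=(u-\Lambda k)_+$. Since $(u-3k)_+\le(u-v)_++(v-3k)_+$, (4.11) follows.

**Step 4: integration over levels.** Fix $k_0\ge1$, $t_1\le t_0$ and $r\in[\rho(k_0,t_1),1]$. Put
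$$\Phi(z)=\int_{k_0}^\infty(z-3k)_+k^{p-2}\,dk.$$
Then
$$\Phi(z)\ge cz^p1_{\{z>6k_0\}},\qquad\int_{k_0}^\infty(z-\Lambda k)_+k^{p-2}\,dk\le(3/\Lambda)^{p-1}\Phi(z).$$

Multiply (4.11) by $k^{p-2}$ and integrate over $k\ge k_0$ and $0<t\le t_1$. The left side is finite because $u$ is bounded. By the choice of $\Lambda$, the first term on the right is at most half the left side.

In the second term, substitute $t=s^2k^{1-m}$. For each $y$,
$$\int_{k_0}^\infty\!\!\int_0^{t_1}k^{p-1}1_{\{a(y,\rho(k,t))>\varepsilon k\}}\,dt\,dk\le2\int_0^r\!\!\int_{k_0}^\infty k^{q-1}1_{\{a(y,s)>\varepsilon k\}}\,dk\,s\,ds.$$
Consequently,
$$\int_0^{t_1}\!\!\int u^p1_{\{u>6k_0\}}\phi_{x,r}\le C\Lambda\varepsilon^{-q}\int_0^r\!\!\int a^q1_{\{a>\varepsilon k_0\}}\phi_{x,r}\,dy\,s\,ds. \tag{4.12}$$
By (4.4), the right side is at most $C\Lambda\varepsilon^{-q}c_0\,r^Na(x,r)$. For small $c_0$, the second inequality in (H) therefore improves as well.

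Thus (H) holds up to $t_*$. Taking $t_1=t_*$, $x=0$ and $r=1$ in (4.12) gives (4.5). ∎

## 5. Existence

Let $J_n$ be standard mollifiers, and put $f_n=J_n*\mu+1/n$. In both proofs below $\mu$ is uniformly locally finite, so $f_n$ and its derivatives are bounded.

### Proof of Theorem 1(b)

The capacity is translation invariant and dominates Lebesgue measure. Hence (1.2) and scaling give
$$[f_n]_R\le C\big([\mu]_R+R^2n^{1-q}\big),\qquad0<R<\infty.$$

Let $T<\infty$, and rescale so that $T=t_*$. By (2.1), if $c_*$ is small, Proposition 7 applies to $f_n$ for all large $n$. The solutions $u_n$ satisfy $u_n\le t^{-1/(p-1)}$. By (F4), a subsequence converges locally uniformly for $t>0$ to a continuous function $u$.

By (4.4), $a_\mu$ belongs to $L^q(\mathbb R^N\times(0,1);\phi\,dy\,s\,ds)$. Moreover,
$$a_{f_n}=J_n*a_\mu+\|\phi\|_1/n$$
converges to $a_\mu$ in this space. So the right side of (4.5) tends to $0$ as $k\to\infty$, uniformly in $n$. Therefore
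$$\{u_n^p\}\text{ is uniformly integrable on }B\times(0,T)\text{ for every ball }B. \tag{5.1}$$
By Vitali's theorem, $u_n\to u$ in $L^p(B\times(0,T))$. We can thus pass to the limit in the weak formulation.

If $T=\infty$, the same sequence $u_n$ satisfies these estimates on each finite time interval for large $n$. A diagonal argument concludes the proof.

The last assertion of Theorem 1 follows from (a), (b), (1.2), (2.1) and the homogeneity of $[\,\cdot\,]_R$. ∎

### Sufficiency in Theorem 2

Let $u_n$ be the global classical solution of (P$_-$) with datum $f_n$. By comparison, $u_n\le((p-1)t)^{-1/(p-1)}$. By (F4), a subsequence converges locally uniformly for $t>0$. Since $p>\bar m$, we can pass to the limit in the weak formulation once we show that
$$\lim_{t\to0}\limsup_{n\to\infty}\int_0^t\!\!\int_Bu_n^p=0\qquad\text{for every ball }B. \tag{5.2}$$

Fix $\varepsilon>0$. By (F3) and (F1), there is $\sigma_0\le\mu$ with $\|\mu-\sigma_0\|<\varepsilon/2$ and $\mathcal E_1(\sigma_0)<\infty$. By (2.2), $W_R\sigma_0\to0$ as $R\to0$, $\sigma_0$-almost everywhere. Egorov's theorem and (2.2) give a restriction $\sigma$ of $\sigma_0$ such that
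$$\|\mu-\sigma\|<\varepsilon,\qquad[\sigma]_R\to0\quad\text{as }R\to0.$$

Let $v_n$ and $\bar v_n$ solve (P$_-$) and (P$_+$), respectively, with datum $J_n*\sigma+1/n$. Then $v_n\le u_n$ and $v_n\le\bar v_n$. For large $n$, (5.1) holds for $\bar v_n$ on some fixed time interval.

For fixed $n$, the functions $u_n$ and $v_n$ are bounded above and away from zero on finite time intervals. Hence $0\le u_n^m-v_n^m\le C_n(u_n-v_n)$ there. Test the difference of their equations with $\phi_{0,r}$, apply Gronwall's inequality, and let $r\to\infty$. This gives
$$\int_0^t\!\!\int(u_n^p-v_n^p)\le\|\mu-\sigma\|<\varepsilon.$$
Therefore
$$\int_0^t\!\!\int_Bu_n^p\le\varepsilon+\int_0^t\!\!\int_B\bar v_n^p.$$
By (5.1), the limit in (5.2) is at most $\varepsilon$. Since $\varepsilon$ is arbitrary, (5.2) holds. ∎
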